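# The Operator Growth Bound on Chaos at Every Temperature for Bounded-Degree Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study out-of-time-order correlators in Gibbs states of $N$ qubits on an arbitrary interaction graph of bounded degree. Parker, Cao, Avdoshkin, Scaffidi and Altman showed that at infinite temperature the Lyapunov exponent satisfies $\lambda_L\le2\alpha$, where $\alpha$ is the slope of the Lanczos coefficients. They conjectured the same inequality at finite temperature. We prove it for the site-averaged correlator at every inverse temperature $\beta$, without assuming factorization, eigenstate thermalization or decay of correlations. The proof constructs local defect projections on the thermofield double and controls their number by a harmonic measure in the strip of analyticity of the two-point function. We also show that each single-site operator needs time at least $\lambda^{-1}\log N-O(1)$ to scramble, with $\lambda$ strictly smaller than $2\pi/\beta$.

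## 1 Introduction

A local perturbation of a chaotic quantum system spreads over many degrees of freedom, and there are two standard ways to measure how fast. The first is the out-of-time-order correlator (OTOC), a four-point function that counts the sites with which an evolved operator fails to commute. Its exponential growth rate is the Lyapunov exponent $\lambda_L$. The second uses only the two-point function, whose Lanczos coefficients typically grow like $b_n\sim\alpha n$. We study the relation between the two in a Gibbs state $\rho\propto e^{-\beta H}$, with both defined through the Wightman inner product $\operatorname{tr}(\rho^{1/2}A^*\rho^{1/2}B)$. Parker et al. (2019, Eq. (63)) conjectured that
$$\lambda_L\le2\alpha\qquad\text{at every temperature.}\tag{1.1}$$
This would bound chaos by a linear-response quantity. It would also sharpen the bound $\lambda_L\le2\pi/\beta$ of Maldacena, Shenker and Stanford (2016).

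At infinite temperature, Parker et al. (2019) derive (1.1) from two facts. An $n$-fold commutator with $H$ is a combination of Pauli strings of length $O(n)$, and distinct Pauli strings are orthogonal. The second fact fails in a Gibbs state. Moreover, at low temperature the imaginary-time evolution of a local operator need not be bounded uniformly in $N$, so the thermal factors cannot be treated as a local dressing. Thermal notions of operator size have been developed by Lucas (2019) and Qi and Streicher (2019).

At finite temperature, Maldacena et al. (2016) obtain their bound from analyticity and an approximate factorization of correlators. Murthy and Srednicki (2019) obtain it from eigenstate thermalization. Ma, Li and Deng (2026) bound averaged OTOCs by static quantities, working in the strip of analyticity fixed by the temperature. Avdoshkin and Dymarsky (2020) bound $\alpha$ and propose an improved chaos bound that is conditional on (1.1). For the related fast scrambling conjecture of Sekino and Susskind (2008), Lieb–Robinson methods give scrambling times of order at least $\log N$, with a constant that does not grow with $\beta$ (Lashkari et al., 2013; Bentsen, Gu and Lucas, 2019).

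The nearest precedent for our result is due to Gu, Kitaev and Zhang (2022). They derive the spectral form of (1.1) for large-$N$ models with all-to-all interactions, under an ansatz in which a single scrambling mode dominates. We use their annihilation operators and their idea of continuing the perturbed thermofield double beyond the thermal strip. The inequality has also been tested numerically in the SYK model (Dodelson et al., 2026); see Nandy et al. (2024) for a review. To our knowledge, it has not been proved at all temperatures for a general class of microscopic Hamiltonians.

We prove it for every $k$-local Hamiltonian of bounded degree, with the correlators averaged over sites. The average changes nothing when a symmetry relates all sites. Let $\sigma$ be the exponential decay rate of the Wightman spectral measure, and normalize the interaction strength per site to one. We show that
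$$\lambda_L\le\frac{\pi}{\sigma}\le\min\Big\{2\alpha,\ \frac{2\pi}{\beta+2/k}\Big\}\qquad\text{for every }\beta>0.\tag{1.2}$$
The inequality has content on graphs of exponential growth, such as trees, expanders and the interaction graphs of sparse SYK models.

Our main tool is a *defect count*, a sum of commuting local projections that takes the place of the length of a Pauli string. It has exponential tails in the thermofield double at any temperature, and it dominates the commutators in the OTOC. The tails persist for a short time by locality. The three-circles theorem carries them to time $t$, at the cost of multiplying the exponent by a harmonic measure of order $e^{-\lambda t}$, for any $\lambda>\pi/\sigma$. Hence the count is of order at most $e^{\lambda t}$.

**Paper organization.** The model and the exponents are defined in Section 2, and the defect count is built in Section 3. Section 4 states (1.2) and its finite-size form. Section 5 treats individual operators and the scrambling time. The proofs are in the Appendix.

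**Notation.** We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the Schatten norms. The spectral projection of a self-adjoint $\mathsf N$ onto $(x,\infty)$ is $\mathbf 1\{\mathsf N>x\}$. Positive constants $C,c$ may change from line to line. They depend only on the parameters $k,d,\beta,\lambda$ introduced below.

## 2 Problem Setup

Fix integers $k\ge2$ and $d\ge1$, and let $\beta>0$. We consider Hamiltonians on $N$ qubits of the form
$$H=\sum_Xh_X,\qquad |X|\le k,\qquad \#\{X:X\ni j\}\le d,\qquad\sum_{X\ni j}\|h_X\|\le1\quad\text{for every site }j,\tag{2.1}$$
where $h_X$ is Hermitian and supported on $X$. The last condition only fixes the unit of time. Two sites are adjacent if they belong to a common $X$. In the resulting graph distance, a ball of radius $R$ has at most $(kd)^R$ sites.

Put $\rho=e^{-\beta H}/\operatorname{tr}e^{-\beta H}$ and $A(z)=e^{izH}Ae^{-izH}$ for $z\in\mathbb C$. The matrices with the Hilbert–Schmidt inner product form the *doubled space* $\bigotimes_{j}\mathbb C^{2\times2}$. The thermofield double is the unit vector $\Omega=\rho^{1/2}$. Define
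$$\Psi_A=\rho^{1/4}A\rho^{1/4}=A(i\beta/4)\,\Omega=\Omega\,A(-i\beta/4),\qquad\|A\|_\beta=\|\Psi_A\|_2 .\tag{2.2}$$
Then $\|A\|_\beta\le\|A\|$, and $\|A(t)\|_\beta=\|A\|_\beta$ for real $t$.

Let $\mathcal P$ be a family of single-site Hermitian unitaries, with one to three members on each site. Examples are all the single-site Pauli matrices, or one chosen Pauli matrix per site. The site-averaged OTOC is
$$\mathcal C(t)=\frac1{|\mathcal P|}\sum_{V\in\mathcal P}\ \sum_{W\in\mathcal P}\big\|[W,V(t)]\big\|_\beta^2 .\tag{2.3}$$

### 2.1 Spectral Measures and Growth Exponents

Let $E_a$ and $p_a$ be the eigenvalues of $H$ and $\rho$ in a common eigenbasis. The Wightman spectral measure of $V\in\mathcal P$ and its average are
$$\mu_V=\sum_{a,b}\sqrt{p_ap_b}\,|V_{ab}|^2\,\delta_{E_a-E_b},\qquad\mu=\frac1{|\mathcal P|}\sum_{V\in\mathcal P}\mu_V .$$
They are symmetric, and $\|V(z)\|_\beta^2=\int e^{-2\nu\operatorname{Im}z}\mu_V(d\nu)$. By (2.2), $\int\cosh(\beta\nu/2)\,\mu_V(d\nu)=1$. By (2.2) and Lemma D.1(i),
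$$\int e^{(\beta/2+2y)|\nu|}\mu_V(d\nu)\le2\|V(-iy)\|^2\le\frac{2}{(1-2ky)^2},\qquad0\le y<\frac1{2k}.\tag{2.4}$$
Throughout, $\lambda\in(0,2\pi/\beta]$ is fixed. For a cutoff $\Lambda\le\infty$, set
$$m_V(\Lambda)=\log\Big(e+\int_{|\nu|\le\Lambda}e^{\pi|\nu|/\lambda}\,\mu_V(d\nu)\Big),$$
and define $m(\Lambda)$ in the same way from $\mu$.

For the thermodynamic limit, take a sequence of systems satisfying (2.1), with $N\to\infty$, whose measures $\mu$ converge weakly to $\mu_\infty$. By (2.4), every sequence has such a subsequence and $\mu_\infty\ne0$. The Lanczos coefficients $b_1,b_2,\dots$ are the off-diagonal entries of the Jacobi matrix of $\mu_\infty$. We set them to zero if the recursion terminates. Define
$$\alpha=\limsup_{n\to\infty}\frac{b_n}n,\qquad\sigma=\sup\Big\{s:\int e^{s|\nu|}\mu_\infty(d\nu)<\infty\Big\},\qquad\lambda_L=\limsup_{t\to\infty}\frac1t\log\Big(\limsup_{N\to\infty}\mathcal C(t)\Big).$$

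## 3 The Defect Count

We first split operators by frequency. With $f(s)=\pi^{-1/2}e^{-s^2}$, put
$$A_\omega=\int_{\mathbb R}f(s)e^{-i\omega s}A(s)\,ds,\qquad\omega\in\mathbb R.\tag{3.1}$$
Gaussian filters of this kind are standard in the study of quantum Gibbs samplers (Chen, Kastoryano and Gilyén, 2023; Chen and Rouzé, 2025). For $W\in\mathcal P$, consider the operator on the doubled space
$$\mathsf a(Y)=W_\omega(i\beta/4)\,Y-Y\,W_\omega(-i\beta/4),\qquad\text{so that}\qquad\mathsf a\Psi_A=\Psi_{[W_\omega,A]}.\tag{3.2}$$
This is the annihilation operator of Gu et al. (2022, Eq. (4.5)); see also Yi, Takahashi and Zhou (2026). It kills $\Omega$, but it acts on all sites. We truncate it to a ball and keep the projection onto its non-negligible singular values. The resulting projections have the following properties, proved in Appendix B.

**Proposition 3.1.** *Let $L\ge3$ and $|\omega|\le L$. There are orthogonal projections $(\mathsf Q_W)_{W\in\mathcal P}$ on the doubled space, and a partition of $\mathcal P$ into at most $e^{CL/\log L}$ classes, with the following properties.*

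*(i) Projections in the same class act on disjoint sets of sites.*

*(ii) For every subset $S$ of a class, $\big\|\prod_{W\in S}\mathsf Q_W\,\Omega\big\|_2^2\le e^{-L|S|}$.*

*(iii) For every matrix $A$,*
$$\|[W_\omega,A]\|_\beta^2\le Ce^{\beta|\omega|/2}\,\|\mathsf Q_W\Psi_A\|_2^2+e^{-L}\|A\|_\beta^2 .$$

A *defect count* is a sum $\mathsf N$ of distinct projections $\mathsf Q_W$ from one class.

**Remark 3.2.** For $|S|=1$, property (ii) follows from the Lieb–Robinson bound. We need the errors to multiply, because the next step uses probabilities as small as $\exp(-e^{\lambda t})$. This does not follow from the case $|S|=1$, since the truncation errors are nonlocal and $\rho$ may have long-range order. We prove a product bound for real-time evolution and transfer it to $\Omega$ by complex interpolation. A similar reduction to real time is used for Markov properties of thermal states in arXiv:2612.29166.

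### 3.1 Growth of the Defect Count

Up to a frequency cutoff, the function $z\mapsto\Psi_{V(z)}$ is bounded by $e^{m_V/2}$ on the strip $|\operatorname{Im}z|\le\pi/(2\lambda)$. Near $z=-i\beta/4$ it is a quasi-local operator applied to $\Omega$, so it has few defects there. Seen from a real point $t$, that neighborhood has harmonic measure of order $e^{-\lambda|t|}$. This leads to the next proposition, proved in Appendix C.

**Proposition 3.3.** *Let $\mathsf N$ be a defect count with at most $n$ terms, and let $\Lambda\ge4kn$. For all $V\in\mathcal P$, $t\in\mathbb R$ and $x\ge0$,*
$$\big\|\mathbf 1\{\mathsf N>2ne^{-L}+x\}\,\Psi_{V(t)}\big\|_2^2\le C\exp\big(m_V(\Lambda)-c_0\,x\,e^{-\lambda|t|}\big),\tag{3.3}$$
*where $c_0\in(0,1]$ is a constant. Consequently,*
$$\langle\Psi_{V(t)},\mathsf N\,\Psi_{V(t)}\rangle\le2ne^{-L}+C\,m_V(\Lambda)\,e^{\lambda|t|}.\tag{3.4}$$

## 4 The Bound on Chaos

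Our main estimate holds for every system size. Its proof is in Appendix A.1.

**Theorem 4.1.** *Let $\beta>0$ and $0<\lambda\le2\pi/\beta$. There is $C=C(k,d,\beta,\lambda)$ such that every Hamiltonian satisfying (2.1) obeys*
$$\mathcal C(t)\le m(e^{Ct})\,\exp\Big(\lambda t+\frac{Ct}{\log t}\Big),\qquad t\ge3.\tag{4.1}$$

Passing to the thermodynamic limit gives the conjectured inequality; see Appendix A.2.

**Theorem 4.2.** *For every $\beta>0$ and every sequence of systems as in Section 2.1,*
$$\lambda_L\le\frac\pi\sigma\le\min\Big\{2\alpha,\ \frac{2\pi}{\beta+2/k}\Big\}.$$

In particular, a bounded-degree system with bounded couplings cannot saturate the bound $2\pi/\beta$ at a positive temperature.

**Remark 4.3.** The site average enters at one point. A probe of frequency $\omega'$ costs a factor $e^{\beta|\omega'|/2}$ in Proposition 3.1(iii), while a source of frequency $\omega$ has squared norm at most $Ce^{-\beta|\omega|/2}$. Since (2.3) is symmetric in $V$ and $W$, we may always take the operator of lower frequency as the probe. The product of the two factors is then bounded.

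If a symmetry group of $H$ acts transitively on $\mathcal P$, then $\mathcal C$ and $\mu$ are the OTOC and spectral measure of any one $V$. For a random Hamiltonian satisfying (2.1), Jensen's inequality gives (4.1) with $\mathbb E\,\mathcal C$ and $\mathbb E\mu$ in place of $\mathcal C$ and $\mu$.

**Remark 4.4.** The proofs use the tensor structure only through the commutativity of operators with disjoint supports. They therefore apply to even fermionic operators. Given Majorana fermions $\gamma_j$, add an idle Majorana $\eta_j$ at each site and take $V_j=i\gamma_j\eta_j$. Then $\mu_{V_j}=\mu_{\gamma_j}$ and $\|[V_l,V_j(t)]\|_\beta=\|\{\gamma_l,\gamma_j(t)\}\|_\beta$ for $l\ne j$. Thus both theorems cover sparse SYK models (Xu et al., 2020) with bounded degree and bounded couplings. They do not cover the dense SYK model.

## 5 Application to Fast Scrambling

We now fix one operator $V$ and do not average over its position. The following theorem is proved in Appendix A.3.

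**Theorem 5.1.** *Let $V\in\mathcal P$ and $0<\lambda\le2\pi/\beta$.*

*(i) For $t\ge3$ and $|\omega|\le t$,*
$$\sum_{W\in\mathcal P}\|[W_\omega,V(t)]\|_\beta^2\le m_V(e^{Ct})\exp\Big(\lambda t+\frac{\beta|\omega|}2+\frac{Ct}{\log t}\Big).$$

*(ii) For all real $t$, the unregularized commutators satisfy*
$$\frac1N\sum_{W\in\mathcal P}\operatorname{tr}\big(\rho\,[W,V(t)]^*[W,V(t)]\big)\le C\Big(\frac{m_V(\infty)\,e^{\lambda|t|}}N\Big)^{c}.\tag{5.1}$$

Fix a threshold $\delta>0$. Define the scrambling time $t_*$ of $V$ as the first $t\ge0$ at which the left side of (5.1) reaches $\delta$. Then
$$t_*\ge\lambda^{-1}\log\big(N/m_V(\infty)\big)-C_\delta .$$
By (2.4), $m_V(\infty)$ is bounded uniformly in $N$ whenever $\lambda>2\pi/(\beta+2/k)$. Taking $\lambda=2\pi/(\beta+1/k)$ gives
$$t_*\ge\frac{\beta+1/k}{2\pi}\,\log N-C_\delta .$$
This is the commutator form of the fast scrambling bound for bounded-degree systems, for each $V$ and at every temperature.

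**Remark 5.2.** Part (i) gives the sharp exponent for a single operator when the probes are filtered. For a single operator in an inhomogeneous system with unfiltered probes, we prove only the weaker form (5.1). We do not know whether the average in Theorem 4.1 can be dropped at low temperature.

# Appendix

## A Proofs of the Main Bounds

### A.1 The Finite-Size Bound

*Proof of Theorem 4.1.* We restrict to a light cone, decompose both operators in frequency, and apply the defect count.

*The light cone.* Put $y=ekd$. If $V$ and $W$ are at distance $R\ge1$, Lemma D.1(ii) and (3.1) give
$$\|[W,V(t)]\|+\sup_\omega\|[W_\omega,V(t)]\|\le Cy^{-R}e^{2kyt}.$$
At most $3(kd)^R$ members of $\mathcal P$ are at distance $R$ from $V$. Write $W\sim V$ if their distance is at most $C_1t$. For a large enough constant $C_1$,
$$\sum_{W\not\sim V}\Big(\|[W,V(t)]\|^2+\sup_\omega\|[W_\omega,V(t)]\|^2\Big)\le1.\tag{A.1}$$
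The relation $\sim$ is symmetric. Each $V$ is related to at most $n=e^{C_2t}$ operators, for a constant $C_2\ge1$. Set $L=4k\log n$ and $\Lambda=4kn$, and abbreviate $m_V=m_V(\Lambda)$.

*Frequency decomposition.* By (D.2), the operator $\bar V=(2\sqrt\pi)^{-1}\int_{-L}^LV_\omega\,d\omega$ satisfies $\|V-\bar V\|\le C/n$. Replacing $V,W$ by $\bar V,\bar W$ therefore changes $[W,V(t)]$ by at most $C/n$ in norm. Define
$$\Sigma(\omega,\omega',t)=\frac1{|\mathcal P|}\sum_V\sum_{W\sim V}\|[W_{\omega'},V_\omega(t)]\|_\beta^2 .$$
Then (A.1) and the Cauchy–Schwarz inequality give
$$\mathcal C(t)\le C+CL^4\sup_{|\omega|,|\omega'|\le L}\Sigma(\omega,\omega',t).\tag{A.2}$$
The norm $\|\cdot\|_\beta$ is invariant under real-time evolution and $\sim$ is symmetric, so $\Sigma(\omega,\omega',t)=\Sigma(\omega',\omega,-t)$. It suffices to bound $\Sigma(\omega,\omega',t')$ for $|\omega'|\le|\omega|\le L$ and $t'=\pm t$.

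*Counting defects.* Apply Proposition 3.1 at frequency $\omega'$. Fix $V$ and one class, and let $\mathsf N$ be the sum of $\mathsf Q_W$ over the $W\sim V$ in that class. Put
$$T=\sqrt{\beta L+\log n},\qquad x=c_0^{-1}e^{\lambda(t+T)}(m_V+T^2)\ge1,\qquad\Pi=\mathbf 1\{\mathsf N>2+x\}.$$
Since $ne^{-L}\le1$, inequality (3.3) gives $\|\Pi\Psi_{V(t'+s)}\|_2^2\le Ce^{-T^2}$ for $|s|\le T$. Also $\int_{|s|>T}f\le e^{-T^2}$. Hence the vector
$$\Phi=\Psi_{V_\omega(t')}=\int f(s)e^{-i\omega s}\,\Psi_{V(t'+s)}\,ds$$
satisfies $\|\Pi\Phi\|_2^2\le Ce^{-T^2}=Ce^{-\beta L}/n$. Using $\mathsf N\le2+x+n\Pi$ and (D.3),
$$\langle\Phi,\mathsf N\Phi\rangle\le(2+x)\|V_\omega\|_\beta^2+Ce^{-\beta L}\le Cx\,e^{-\beta|\omega|/2}.$$
By Proposition 3.1(iii), the contribution of this class to $\sum_{W\sim V}\|[W_{\omega'},V_\omega(t')]\|_\beta^2$ is at most
$$Cx\,e^{\beta(|\omega'|-|\omega|)/2}+ne^{-L}\le Cx .$$

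*Conclusion.* There are at most $e^{CL/\log L}$ classes. Since $L$ is proportional to $t$ and $T\le C\sqrt t$,
$$\sum_{W\sim V}\|[W_{\omega'},V_\omega(t')]\|_\beta^2\le m_V\exp(\lambda t+Ct/\log t).$$
By concavity of the logarithm, the average of $m_V$ over $V$ is at most $m(\Lambda)$. Since $\Lambda\le e^{Ct}$, substitution in (A.2) proves (4.1). ∎

### A.2 The Thermodynamic Limit

*Proof of Theorem 4.2.* Inequality (2.4) passes to the weak limit, so $\sigma\ge\beta/2+1/k$. Lemma D.3 gives $\pi/\sigma\le2\alpha$. These two facts prove the second inequality.

For the first, take any $\lambda$ in the nonempty interval $(\pi/\sigma,2\pi/\beta]$. For fixed $t$, the function $e^{\pi|\nu|/\lambda}\mathbf 1\{|\nu|\le e^{Ct}\}$ is bounded and upper semicontinuous. The portmanteau theorem gives
$$\limsup_{N\to\infty}m(e^{Ct})\le\log\Big(e+\int e^{\pi|\nu|/\lambda}\mu_\infty(d\nu)\Big).$$
The right side is finite and independent of $t$. Theorem 4.1 then yields $\lambda_L\le\lambda$, and we let $\lambda$ decrease to $\pi/\sigma$. ∎

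### A.3 Individual Operators

*Proof of Theorem 5.1.* For part (i), take $n,L,\Lambda$ as in Appendix A.1, so that $|\omega|\le t\le L$. The terms with $W\not\sim V$ are covered by (A.1). By Proposition 3.1(iii) and (3.4), the remaining terms in any one class sum to at most $Ce^{\beta|\omega|/2}m_V(\Lambda)e^{\lambda t}$. Summing over the classes proves (i).

*The regularized average.* For part (ii), put $p=m_V(\infty)e^{\lambda|t|}/N$. Let $L\ge3$ be arbitrary and set $L'=L/(1+\beta)$. For $|\omega|\le L'$ we have $e^{\beta|\omega|/2}\le e^{L/2}$. Apply (3.4) to each whole class, with $n$ equal to its size and $\Lambda=\infty$. The sizes sum to at most $3N$, so Proposition 3.1(iii) gives
$$\frac1N\sum_W\|[W_\omega,V(t)]\|_\beta^2\le Ce^{-L/2}+e^{CL}p .$$
By (D.2) with cutoff $L'$ and the Cauchy–Schwarz inequality,
$$\frac1N\sum_W\|[W,V(t)]\|_\beta^2\le Ce^{-cL}+e^{CL}p .$$
Choose $L=\log(1/p)/(C+c)$ if this is at least $3$. Otherwise $p$ is bounded below, and we use the trivial bound $12$. In both cases the left side is at most $Cp^{c}$, with new constants.

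*Removing the regularization.* Let $A=[W,V(t)]$. The function $\phi(y)=\|A(-iy)\|_\beta^2$ is a nonnegative combination of exponentials, and hence log-convex. By (2.2) and Lemma D.1(i),
$$\phi(\beta/4)=\operatorname{tr}(\rho A^*A),\qquad\phi\big(\beta/4+1/(4k)\big)\le\|A(-i/(4k))\|^2\le64 .$$
Therefore $\operatorname{tr}(\rho A^*A)\le64\,\|A\|_\beta^{2/(1+k\beta)}$. Jensen's inequality over $W$ gives (5.1). ∎

## B Construction of the Defect Projections

Fix an integer $R\ge1$. For $W\in\mathcal P$, let $B$ be the ball of radius $R$ around its site. Let $H_B$ be the sum of the terms $h_X$ with $X\subseteq B$. Let $K$ be the sum of the terms that meet both $B$ and its complement. Then $\|K\|\le(kd)^R$, and $K$ is supported on sites at distance $R$ or $R+1$ from $W$.

A superscript $B$ indicates that evolution and filtering use $H_B$ in place of $H$. Put
$$\epsilon_R(s)=(kd)^RR^{-R/3}\exp(3kR^{1/3}|s|).$$
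Lemma D.1(ii) with $y=R^{1/3}$, followed by Duhamel's formula, gives
$$\|[W^B(s),K]\|\le2\epsilon_R(s),\qquad\|W(s)-W^B(s)\|\le\Big|\int_0^{s}\|[W^B(u),K]\|\,du\Big|\le2\epsilon_R(s).\tag{B.1}$$
In the last step, the factor $|s|$ from the integral is absorbed by replacing $2k$ with $3k$ in the exponent. A Gaussian integral gives
$$\int f(s)\,\epsilon_R(|s|+\beta)\,ds\le2(kd)^RR^{-R/3}e^{CR^{2/3}}\le CR^{-R/4}.\tag{B.2}$$

The truncated annihilator is
$$\mathsf b(Y)=W^B_\omega(i\beta/4)\,Y-Y\,W_\omega^B(-i\beta/4).$$
It acts only on the sites of $B$. By (D.1), (B.1) and (B.2),
$$\|\mathsf b\|\le Ce^{\beta|\omega|/4},\qquad\|\mathsf a-\mathsf b\|\le Ce^{\beta|\omega|/4}R^{-R/4}.\tag{B.3}$$

**Lemma B.1 (Product bound).** *Let $W_1,\dots,W_q\in\mathcal P$ have pairwise distances greater than $2R+2$. Their truncated annihilators at frequency $\omega$ satisfy*
$$\|\mathsf b_1\cdots\mathsf b_q\,\Omega\|_2\le\big(Ce^{\beta|\omega|}R^{-R/12}\big)^q .$$

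*Proof.* Write $B_a$ and $K_a$ for the ball and boundary term of $W_a$. Define
$$G_a(z)=(W_a)_\omega^{B_a}(z-i\beta/4),\qquad\mathsf b_a^\zeta(Y)=G_a(i\beta\zeta)\,Y-Y\,G_a(0),\qquad F(\zeta)=\mathsf b_1^\zeta\cdots\mathsf b_q^\zeta\,\rho^\zeta .$$
The function $F$ is entire and bounded on the strip $0\le\operatorname{Re}\zeta\le1$, and $F(1/2)=\mathsf b_1\cdots\mathsf b_q\Omega$. By (D.1), for all real $y$,
$$\|F(iy)\|\le(Ce^{\beta|\omega|})^q,\qquad\|F(1+iy)\|_1\le(Ce^{\beta|\omega|})^q.\tag{B.4}$$
We improve the first bound for $|y|\le1$.

*Interaction picture.* Put $u=-\beta y$, so that $|u|\le\beta$ and $\rho^{iy}$ equals $e^{iuH}$ up to a phase. The balls of radius $R+1$ around the $W_a$ are disjoint. Hence $H_0=H-\sum_aK_a$ is the sum of the $H_{B_a}$ and of terms supported outside all the $B_a$.

Let $U(v)=e^{-ivH_0}e^{ivH}$. Then $U(0)=I$ and
$$U'(v)=i\sum_aK_a(v)\,U(v),\qquad\text{where in this proof }K_a(v)=e^{-ivH_0}K_ae^{ivH_0}.$$
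The operator $K_a(v)$ acts trivially on $B_b$ for $b\ne a$. Since $G_a(u)=e^{iuH_0}G_a(0)e^{-iuH_0}$, we have $\mathsf b_a^{iy}(e^{iuH_0}Y)=e^{iuH_0}[G_a(0),Y]$. It follows that
$$\|F(iy)\|=\big\|[G_1(0),[\,\cdots[G_q(0),U(u)]\cdots]]\big\|.\tag{B.5}$$

*One small factor from each ball.* Fix real $s_1,\dots,s_q$, and put $S_a=W_a^{B_a}(s_a)$ and $\epsilon_a=\epsilon_R(|s_a|+\beta)$. The $S_a$ are commuting Hermitian unitaries. We claim that
$$\big\|[S_1,[\,\cdots[S_q,U(u)]\cdots]]\big\|\le\prod_{a=1}^q2e^\beta\epsilon_a.\tag{B.6}$$

Define the Hermitian operators $D_a(v)=\frac12\big(K_a(v)-S_aK_a(v)S_a\big)$. Then $K_a(v)-D_a(v)$ commutes with every $S_b$, and $D_a(v)$ commutes with $S_b$ for $b\neq a$. By (B.1), for $|v|\le\beta$,
$$\|D_a(v)\|=\tfrac12\big\|[W_a^{B_a}(s_a+v),K_a]\big\|\le\epsilon_a .$$
Let $\mathcal I=\{a:\epsilon_a\le1\}$. For $\xi\in\mathbb C^{\mathcal I}$, let $U_\xi$ solve
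$$U_\xi'(v)=i\Big(\sum_{a=1}^qK_a(v)-\sum_{a\in\mathcal I}D_a(v)+\sum_{a\in\mathcal I}\xi_aD_a(v)\Big)U_\xi(v),\qquad U_\xi(0)=I .$$
The first two sums are Hermitian, so Grönwall's inequality gives $\|U_\xi(u)\|\le\exp\big(\beta\sum_{a\in\mathcal I}|\xi_a|\epsilon_a\big)$.

Let $\Gamma(\xi)$ be the nested commutator in (B.6) with $U_\xi$ in place of $U$. It is entire in $\xi$. If $\xi_a=0$, then $U_\xi$ commutes with $S_a$. The commutators with $S_1,\dots,S_q$ can be taken in any order, so $\Gamma(\xi)=0$ in this case. Thus $\Gamma(\xi)/\prod_{a\in\mathcal I}\xi_a$ is entire.

The polydisc $|\xi_a|\le1/\epsilon_a$ contains $(1,\dots,1)$, where $U_\xi=U$. The maximum principle on this polydisc gives
$$\|\Gamma(1,\dots,1)\|\le2^q\prod_{a\in\mathcal I}e^\beta\epsilon_a .$$
Since $\epsilon_a>1$ for $a\notin\mathcal I$, this proves (B.6).

*Interpolation.* By (D.1), $G_a(0)=\int g(s)W_a^{B_a}(s)\,ds$ with $|g(s)|\le Ce^{\beta|\omega|/4}f(s)$. Insert this in (B.5), and apply (B.6) and (B.2). We obtain
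$$\|F(iy)\|\le\big(Ce^{\beta|\omega|}R^{-R/4}\big)^q,\qquad|y|\le1 .$$
Now apply Lemma D.4, using this bound for $|y|\le1$ and (B.4) elsewhere. Each boundary line has total weight $1/2$, and $\int_{-1}^1(2\cosh\pi y)^{-1}dy\ge1/3$. The lemma follows. ∎

*Proof of Proposition 3.1.* Take $R=\lceil C_3L/\log L\rceil$ with $C_3\ge1$. Since $L/\log L\ge\sqrt L$, we have $R\log R\ge C_3L/2$. For large enough $C_3$, (B.3) and Lemma B.1 therefore give, for all $|\omega|\le L$,
$$\|\mathsf a-\mathsf b\|\le e^{-L},\qquad\|\mathsf b_1\cdots\mathsf b_q\Omega\|_2\le e^{-2Lq}.$$
A greedy coloring splits $\mathcal P$ into at most $3(kd)^{2R+2}\le e^{CL/\log L}$ classes whose members have pairwise distances greater than $2R+2$. Set
$$\mathsf Q_W=\mathbf 1\{\mathsf b^*\mathsf b>e^{-2L}\}.$$
This projection acts only on the ball of $W$, which proves (i).

We have $\mathsf Q_W\le e^{2L}\mathsf b^*\mathsf b$. These inequalities can be multiplied within a class, because the operators for different members commute. Hence
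$$\Big\|\prod_{W\in S}\mathsf Q_W\Omega\Big\|_2^2\le e^{2L|S|}e^{-4L|S|},$$
which implies (ii).

Finally, $\|\mathsf b(1-\mathsf Q_W)\|\le e^{-L}$, so
$$\|\mathsf a\Psi_A\|_2\le\|\mathsf b\|\,\|\mathsf Q_W\Psi_A\|_2+2e^{-L}\|A\|_\beta .$$
Squaring, and using (3.2), (B.3) and $8e^{-2L}\le e^{-L}$, gives (iii). ∎

## C The Tail of the Defect Count

*Proof of Proposition 3.3.* Let $\Pi=\mathbf 1\{\mathsf N>2ne^{-L}+x\}$. We may assume $x\le n$, since otherwise $\Pi=0$. Put $r=\min\{e^{-k}/(8k),\ \beta/4\}$, and let $\mathbb D$ be the disk $|z+i\beta/4|\le r$.

*Short times.* We have $e^{\mathsf N}=\prod_W\big(1+(e-1)\mathsf Q_W\big)$. Proposition 3.1(ii) therefore gives
$$\|e^{\mathsf N/2}\Omega\|_2^2\le(1+2e^{-L})^n\le\exp(2ne^{-L}).$$
We next conjugate by $e^{\mathsf N/2}$, in the manner of Arad, Kuwahara and Landau (2016). If $A$ is supported on $X$, left multiplication by $A$ commutes with all but at most $|X|$ of the projections in $\mathsf N$. Hence
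$$\|e^{\mathsf N/2}(A\Omega)\|_2\le e^{|X|/2}\|A\|\,\|e^{\mathsf N/2}\Omega\|_2 .$$
For $|w|\le r$, expand $V(w)$ in its Taylor series and apply Lemma D.1(i):
$$\|e^{\mathsf N/2}(V(w)\Omega)\|_2\le\sum_{j\ge0}(2kr)^je^{(1+kj)/2}\exp(ne^{-L})\le3\exp(ne^{-L}).$$
By (2.2), $\Psi_{V(w-i\beta/4)}=V(w)\Omega$. Thus $\|\Pi\Psi_{V(z)}\|_2\le3e^{-x/2}$ on $\mathbb D$.

*The frequency cutoff.* Write $\Psi_{V(z)}=\Psi^{\le}(z)+\Psi^{>}(z)$, where $\Psi^\le$ keeps the matrix entries with $|E_a-E_b|\le\Lambda$. For $|\operatorname{Im}z|\le\beta/4+1/(8k)$, inequality (2.4) with $y=1/(4k)$ gives
$$\|\Psi^>(z)\|_2^2\le\int_{|\nu|>\Lambda}e^{(\beta/2+1/(4k))|\nu|}\mu_V(d\nu)\le8e^{-\Lambda/(4k)}\le8e^{-x}.\tag{C.1}$$
The entire function $\Phi=\Pi\Psi^\le$ therefore satisfies
$$\|\Phi(z)\|_2\le6e^{-x/2}\ \text{ on }\mathbb D,\qquad\|\Phi(z)\|_2\le e^{m_V(\Lambda)/2}\ \text{ for }|\operatorname{Im}z|\le\frac\pi{2\lambda}.\tag{C.2}$$

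*Harmonic measure.* Let $z_0=-i(\beta/4-r/2)$ and $\theta=\lambda(\beta/4-r/2)$. Since $\lambda\le2\pi/\beta$, we have $0<\theta<\pi/2$. The map
$$\varphi(z)=\frac{e^{\lambda z}-e^{-i\theta}}{e^{\lambda z}+e^{i\theta}}$$
sends the open strip $|\operatorname{Im}z|<\pi/(2\lambda)$ conformally onto the unit disk, with $\varphi(z_0)=0$. As $z_0$ is interior to $\mathbb D$, there is a constant $\kappa\in(0,1)$ such that every point of the strip with $|\varphi|\le\kappa$ lies in $\mathbb D$. For real $t$,
$$-2\log|\varphi(t)|\ge1-|\varphi(t)|^2=\frac{4e^{\lambda t}\cos\theta}{|e^{\lambda t}+e^{i\theta}|^2}\ge e^{-\lambda|t|}\cos\theta .$$
Hence $h(t)=\min\{1,\ \log|\varphi(t)|/\log\kappa\}$ is at least $c_0e^{-\lambda|t|}$, for a constant $c_0\in(0,1]$.

Apply Hadamard's three-circles theorem to $\langle Y,\Phi\circ\varphi^{-1}\rangle$ for each unit vector $Y$, with inner radius $\kappa$ and outer radius tending to one. By (C.2),
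$$\|\Phi(t)\|_2\le6\,e^{m_V(\Lambda)/2}\,e^{-xh(t)/2}.$$
Together with (C.1), this proves (3.3). The left side of (3.3) is also at most one. Integrating the smaller of the two bounds over $x\ge0$ gives (3.4). ∎

## D Supporting Results

The following facts are standard. We record them in the form used above.

**Lemma D.1 (Locality).** *Let $H$ satisfy (2.1), and let $V\in\mathcal P$.*

*(i) The $j$-fold commutator $[H,[\cdots[H,V]]]$ is a sum of operators, each supported on at most $1+kj$ sites, whose norms sum to at most $(2k)^jj!$. In particular, $\|V(z)\|\le(1-2k|\operatorname{Im}z|)^{-1}$ for $|\operatorname{Im}z|<1/(2k)$.*

*(ii) Suppose $A$ is supported at distance at least $R\ge1$ from $V$. Then for all real $s$ and all $y\ge1$,*
$$\|[V(s),A]\|\le2\|A\|\,y^{-R}e^{2ky|s|}.$$

*Proof.* For (i), after $l$ commutators each summand has at most $1+kl\le k(l+1)$ sites. The next commutator multiplies the total norm by at most $2k(l+1)$. The bound on $V(z)$ follows from the Taylor series at $i\operatorname{Im}z$ and the unitarity of real-time evolution.

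For (ii), let $\gamma(X,s)$ be the supremum of $\|[O(s),A]\|$ over operators $O$ supported on $X$ with $\|O\|\le1$. For $s\ge0$, the Lieb–Robinson integral inequality (Hastings and Koma, 2006) states that
$$\gamma(X,s)\le\gamma(X,0)+2\sum_{Z\cap X\ne\emptyset}\|h_Z\|\int_0^s\gamma(Z,u)\,du .$$
Iterate it, starting from the site of $V$. A chain of overlapping terms needs length at least $R$ to reach $A$, and the chains of length $j$ have total weight at most $k^j$. Thus
$$\|[V(s),A]\|\le2\|A\|\sum_{j\ge R}\frac{(2ks)^j}{j!}\le2\|A\|\,y^{-R}e^{2kys}.$$
For $s<0$, replace $H$ by $-H$. ∎

**Lemma D.2 (Gaussian filter).** *For every matrix $A$ and every $z\in\mathbb C$,*
$$A_\omega(z)=\int g(s)A(s)\,ds,\qquad\text{with}\quad|g(s)|=f(s-\operatorname{Re}z)\,e^{(\operatorname{Im}z)^2-\omega\operatorname{Im}z}.\tag{D.1}$$
*The kernel $g$ depends only on $\omega$ and $z$. For $V\in\mathcal P$ and $L>0$,*
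$$\Big\|V-\frac1{2\sqrt\pi}\int_{-L}^LV_\omega\,d\omega\Big\|\le Ce^{-L/(4k)},\tag{D.2}$$
$$\|V_\omega\|_\beta^2\le Ce^{-\beta|\omega|/2}.\tag{D.3}$$

*Proof.* Formula (D.1) holds with $g(s)=f(s-z)e^{-i\omega(s-z)}$. For real $z$ it is a change of variables, and both sides are entire in $z$.

The filter multiplies a matrix entry of frequency $\nu=E_a-E_b$ by $e^{-(\nu-\omega)^2/4}$. Hence $V=(2\sqrt\pi)^{-1}\int_{\mathbb R}V_\omega\,d\omega$. Apply (D.1) to $A=V(-z)$ with $z=i\operatorname{sgn}(\omega)/(4k)$. By Lemma D.1(i), this gives $\|V_\omega\|\le3e^{-|\omega|/(4k)}$, and (D.2) follows.

Finally, (2.2) and (D.1) give
$$\|V_\omega\|_\beta\le\min_\pm\|V_\omega(\pm i\beta/4)\|\le e^{\beta^2/16-\beta|\omega|/4},$$
which is (D.3). ∎

**Lemma D.3.** *If $\alpha<\infty$, then $\int e^{s|\nu|}\mu_\infty(d\nu)<\infty$ for $0\le s<\pi/(2\alpha)$.*

*Proof.* Fix $a>\alpha$. For large enough $\eta\ge1$, we have $b_n\le a\sqrt{n(n-1+\eta)}$ for all $n\ge1$. The Jacobi matrix of $\mu_\infty$ has zero diagonal, so the normalized moments of $\mu_\infty$ are polynomials in the $b_n$ with nonnegative coefficients.

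The comparison coefficients are those of the symmetric Meixner–Pollaczek law, whose characteristic function is $\operatorname{sech}(at)^\eta$ (see Parker et al., 2019). Comparing moments gives
$$\int\cosh(s\nu)\,\mu_\infty(d\nu)\le\mu_\infty(\mathbb R)\cos(as)^{-\eta},\qquad0\le s<\frac{\pi}{2a}.$$
Let $a$ decrease to $\alpha$. ∎

**Lemma D.4 (Stein–Hirschman; Sutter, Berta and Tomamichel, 2017, Theorem 3.1).** *Let $F$ be a matrix-valued function that is bounded and continuous on $0\le\operatorname{Re}\zeta\le1$ and holomorphic in the interior. Then*
$$\log\|F(1/2)\|_2\le\int_{\mathbb R}\frac{\log\|F(iy)\|+\log\|F(1+iy)\|_1}{2\cosh\pi y}\,dy .$$
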